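\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of exact recovery for block sampling\\ in compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compressed sensing reconstructs a sparse signal from few linear measurements, which many devices can only acquire in blocks.
A theorem of Bigot, Boyer and Weiss states that $O(\gamma(S)\log(4n)\log(12/\varepsilon))$ random blocks allow $\ell_1$-minimization to recover a signal of $\C^n$ supported on $S$ with probability $1-\varepsilon$, where $\gamma(S)$ is a block coherence.
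We give a short, self-contained proof in which the only tail bound is Markov's inequality.
The dual certificate comes from a one-line recursion that visits each block once.
No batches, no resampling, no vector or matrix concentration and no conditioning estimate are needed.
The argument also improves the theorem: $256\,\gamma(S)\log(4n|S|/\varepsilon)$ blocks suffice, so the product of two logarithms becomes a sum.
An example shows that this is the right order when $|S|/\varepsilon$ is at least a fixed power of $n$.
\end{abstract}

\section{Introduction}

In compressed sensing, a vector $x\in\C^n$ supported on a small set $S$ is observed through $y=Ax$, and is reconstructed by solving
\begin{equation}\label{pb:min}
\min_{z\in\C^n}\|z\|_1\qquad\text{subject to}\qquad Az=y .
\end{equation}
For a fixed signal and a structured random matrix $A$, the standard proof that \eqref{pb:min} returns $x$ is that of Cand\`es and Plan \cite{CP11}, who built on the work of Gross \cite{Gro11}. It has three parts.
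\begin{itemize}
\item \textbf{Conditioning:} matrix and vector Bernstein inequalities show that the columns of $A$ indexed by $S$ are nearly orthonormal, and bound their correlations with the other columns.
\item \textbf{Inexact duality:} given these two facts, it is enough to find a \emph{certificate}, that is, a vector in the range of $A^*$ which is close to the sign of $x$ on $S$ and small elsewhere.
\item \textbf{Golfing:} the measurements are split into batches, and each batch corrects the error left by the previous ones. Batch sizes and tolerances follow a schedule. For the best logarithmic factors, unsuccessful batches are discarded and replaced.
\end{itemize}

Many acquisition systems deliver measurements in groups. An MRI scanner, for example, reads whole lines of the Fourier plane. Bigot, Boyer and Weiss \cite{BBW16} modelled this by stacking independent random blocks, identified the relevant coherence $\gamma(S)$, and obtained a recovery theorem by the route above.

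\paragraph{Contributions}
We prove their theorem by a more direct argument. The certificate is updated one block at a time, with a step that is damped as long as the error is large. Two scalar computations, one on $S$ and one outside $S$, make up its whole analysis. Running the same recursion on each vector of an orthogonal basis of $\C^{|S|}$ then makes the conditioning part unnecessary. The hypotheses are those of \cite{BBW16}, while the constant and the logarithmic factor are both smaller.

\paragraph{Related work}
Inexact certificates, and the idea of correcting them with fresh samples, come from \cite{Gro11,CP11}. Our recursion may be read as golfing with batches of size one. The closest refinement that we know of is due to Huang and Li \cite{HL26}, who let the batches shrink with the error in a phase retrieval problem. Section~\ref{sec:previous} compares the proofs and credits the other ingredients.

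\paragraph{Outline of the paper}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:main} states the theorem and describes the recursion. Section~\ref{sec:sharp} deals with sharpness and earlier work. The complete proof of the theorem consists of Appendices~\ref{app:estimates} and~\ref{app:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $S\subset\{1,\dots,n\}$ has cardinality $s\geq1$ and complement $S^c$, and $(e_i)$ is the canonical basis of $\C^n$. We write $v_S\in\C^s$ for the restriction of a vector $v$ to $S$, and $B_S$ for the submatrix of $B$ formed by the columns in $S$. The symbol $\preceq$ is the semidefinite order, logarithms are natural, and a maximum over the empty set is $0$.

\subsection{Main assumptions}

We work in the model of \cite{BBW16}. Let $B$ be a random complex matrix with $n$ columns, whose number of rows may be random, and let $B_1,\dots,B_m$ be independent copies of $B$. We assume that
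\begin{equation}\label{eq:model}
A=\frac1{\sqrt m}\begin{pmatrix}B_1\\ \vdots\\ B_m\end{pmatrix}
\qquad\text{and}\qquad \E[B^*B]=\Id .
\end{equation}
The second condition is called isotropy.

\begin{definition}[Block coherence \cite{BBW16}]\label{def:gamma}
Let $\gamma(S)$ be the least number $\gamma$ such that, almost surely and for all $i\in S^c$,
\begin{align}
\|B_S^*B_S\|_{2\to2}&\leq\gamma,\label{eq:mu1}\\
\sqrt s\,\|B_S^*Be_i\|_2&\leq\gamma,\label{eq:mu2}\\
s\,\bigl\|\E\bigl[B_S^*(Be_i)(Be_i)^*B_S\bigr]\bigr\|_{2\to2}&\leq\gamma.\label{eq:mu3}
\end{align}
\end{definition}
We suppose that $\gamma(S)$ is finite. Isotropy and \eqref{eq:mu1} imply $\gamma(S)\geq1$.

\subsection{Application examples}\label{sec:examples}

If the entries of $B^*B$ are almost surely bounded by $\mu$ in modulus, then $\gamma(S)\leq\mu s$, see \cite[Section~3]{BBW16}. This applies to a single isotropic row $B=a^*$ with $\|a\|_\infty^2\leq\mu$. It also applies, with $\mu=1$, to a uniformly drawn horizontal line of the discrete Fourier plane. These examples play no role in the proof.

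\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $x\in\C^n$ be supported on $S$, let $A$ satisfy \eqref{eq:model}, and let $\varepsilon\in(0,1)$. If
\[
m\geq256\,\gamma(S)\log\Bigl(\frac{4ns}{\varepsilon}\Bigr),
\]
then, with probability at least $1-\varepsilon$, Problem \eqref{pb:min} with $y=Ax$ has $x$ as its only solution.
\end{theorem}

Since $\log12\geq2$ and $\log(4n)\geq1$, we have
\[
\log(4n)\log(12/\varepsilon)\geq2\log(4n)+\log(1/\varepsilon)\geq\log(4ns/\varepsilon).
\]
The main theorem of \cite{BBW16}, which is stated there with $c=3\times534$, follows at once.

\begin{corollary}[{\cite[Theorem~3.1]{BBW16}}]\label{cor:bbw}
The conclusion of Theorem~\ref{thm:main} holds whenever $m\geq c\,\gamma(S)\log(4n)\log(12\varepsilon^{-1})$ with $c\geq256$.
\end{corollary}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main} from the following construction. Put
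\[
\gamma=\gamma(S),\qquad T=\frac m\gamma,\qquad\lambda=\frac{T}{4\sqrt s}.
\]
Given a deterministic target $u\in\C^s$ with $\|u\|_2=\sqrt s$, start from $v^{(0)}=0$, denote the residual by $w^{(k)}=u-v^{(k)}_S$, and set
\begin{equation}\label{eq:rec}
\boxed{\;v^{(k)}=v^{(k-1)}+\frac1\gamma\,B_k^*B_{k,S}\,\frac{w^{(k-1)}}{1+\lambda\|w^{(k-1)}\|_2}\;}
\qquad k=1,\dots,m .
\end{equation}
The vector $v^{(m)}$ lies in the range of $A^*$. We show that it is close to $u$ on $S$ (Lemma~\ref{lem:on}) and small on $S^c$ (Lemma~\ref{lem:off}).

\begin{remark}[Role of the denominator]
The matrix $B_k^*B_{k,S}$ in \eqref{eq:rec} always acts on a vector of norm at most $1/\lambda$. Each coordinate outside $S$ is therefore a martingale with uniformly small increments, however the residual behaves. On $S$, the damping is exactly compensated if a residual of norm $r$ is measured by $re^{\lambda r}$. The two estimates are thus proved separately, and no individual step has to succeed.
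\end{remark}

\section{Sharpness of the main result}\label{sec:sharp}

\subsection{The case of isolated measurements}

For isotropic rows with $\|a\|_\infty^2\leq\mu$, Theorem~\ref{thm:main} shows that $256\,\mu s\log(4ns/\varepsilon)$ measurements suffice, whatever the signs of $x$. In \cite[Theorem~1.1]{CP11}, $C(1+\beta)\mu s\log n$ measurements give a failure probability of at most $5/n+e^{-\beta}$. For a failure probability of order $1/n$, that bound is of order $\mu s\log^2n$, whereas ours is of order $\mu s\log n$. The latter is the order obtained in \cite{CRT06} for the discrete Fourier transform.

\subsection{The case of coordinate blocks}

A classical coupon collector argument gives a lower bound. Let $\max(s,2)\leq M\leq n$, and partition $\{1,\dots,n\}$ into $M$ cells, each containing at most one point of $S$. Draw a cell uniformly, and let $B$ consist of the rows $\sqrt M e_i^*$ for $i$ in that cell. Then $B^*B$ is diagonal, $B$ is isotropic, and $\gamma(S)=M$.

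\begin{proposition}\label{prop:lower}
Let $x$ have support exactly $S$ and let $\varepsilon\in(0,1/4]$. If, for these blocks, \eqref{pb:min} recovers $x$ with probability at least $1-\varepsilon$, then
\[
m\geq(\gamma(S)-1)\log\Bigl(\frac{s}{2\varepsilon}\Bigr).
\]
\end{proposition}

The proof is in Appendix~\ref{app:lower}. When $s/\varepsilon\geq n^\alpha$ for some $\alpha>0$, this matches Theorem~\ref{thm:main} up to a factor that depends only on $\alpha$.

\subsection{Relation to previous work}\label{sec:previous}

The proof in \cite{BBW16} quotes four Bernstein inequalities (one scalar, two vector, one matrix) and the duality lemma of \cite{CP11}. It derives four deviation lemmas, and then chooses a number of batches, their sizes and two sequences of tolerances. Its last estimate, before being simplified into the form of Corollary~\ref{cor:bbw}, contains the term $\log s\,\log(12e\log(s)/\varepsilon)$. For fixed $\varepsilon$ and $s$ a power of $n$, this term carries an extra factor $\log\log s$. The usual way to avoid such a factor, to which the authors refer, is the replacement of unsuccessful batches in \cite{CP11} and \cite[Chapter~12]{FR13}. The later analysis of block models by Chun and Adcock \cite{CA17} also follows \cite{CP11}. It covers noise and approximate sparsity, which we do not treat. By comparison, the proof below has two scalar lemmas and one tuning parameter $\lambda$, and quotes none of these results.

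Spending more samples while the residual is large is an established idea. It appears in the unequal batches of \cite{Gro11,CP11,BBW16}. Huang and Li \cite{HL26} decrease the batch sizes progressively, and reach failure probability $n^{-\omega}$ with $O(\omega\log n)$ coded diffraction patterns. This is the analogue, in their setting, of our improved logarithm. The denominator in \eqref{eq:rec} serves the same purpose without batches. For matrix completion, Yan et al.\ \cite{Yan26} replace golfing by a sum of $U$-statistics. Both of these works use matrix concentration and a separate injectivity estimate.

The tools used to analyse \eqref{eq:rec} are classical. On $S$, the recursion is a relaxed Kaczmarz, or stochastic gradient, iteration, and \eqref{eq:contract} is the one-step estimate familiar from Strohmer and Vershynin \cite{SV09}. The denominator is a smooth form of gradient clipping \cite{PMB13}. Exponential potentials are standard in drift analysis \cite{Haj82}, and Lemma~\ref{lem:off} is the exponential moment computation behind martingale Bernstein inequalities \cite{Fre75}. The proof ends with a null space argument, as in \cite[Chapter~4]{FR13}. What we have not found in the literature is the certificate \eqref{eq:rec} with its potential $re^{\lambda r}$, and its use on a whole basis of targets in place of the conditioning estimates.

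\section{Outlook}

Exact recovery from random blocks follows from one damped recursion and two conditional expectations. Like Theorem~3.1 of \cite{BBW16}, our result assumes that \eqref{eq:mu1} and \eqref{eq:mu2} hold almost surely. We do not address the extension to unbounded blocks that is sketched in a remark of that paper. Since the proof only ever looks at one block at a time, it is natural to ask which moment conditions could replace these bounds. Another question is whether a similar damping simplifies low-rank recovery, where the residual has to be controlled in several norms at once.

\appendix

\section{Estimates: auxiliary results}\label{app:estimates}

Fix $u\in\C^s$ with $\|u\|_2=\sqrt s$, and let $v^{(k)}$ and $w^{(k)}$ be given by \eqref{eq:rec}. Recall that $T=m/\gamma$ and $\lambda\sqrt s=T/4$. We write $\E_k$ for the conditional expectation given $B_1,\dots,B_{k-1}$. Under $\E_k$, the vector $w^{(k-1)}$ is fixed and $B_k$ has the law of $B$.

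\begin{lemma}[On the support]\label{lem:on}
We have $\Prob\bigl(\|u-v^{(m)}_S\|_2>1/4\bigr)\leq4\sqrt s\,e^{-T/12}$.
\end{lemma}

\begin{proof}
Let $\Phi_k=\|w^{(k)}\|_2\exp(\lambda\|w^{(k)}\|_2)$. We claim that $\E_k\Phi_k\leq e^{-1/(3\gamma)}\Phi_{k-1}$. Write $w=w^{(k-1)}$ and $r=\|w\|_2$. If $r=0$, both sides vanish. Otherwise, set
\[
\eta=\frac1{1+\lambda r},\qquad H=\frac1\gamma B_{k,S}^*B_{k,S},\qquad\xi=\frac{w^*Hw}{r^2},
\]
so that $w^{(k)}=(\Id-\eta H)w$. Isotropy gives $\E_k\xi=1/\gamma$. By \eqref{eq:mu1} we have $0\preceq H\preceq\Id$, whence $\xi\in[0,1]$ and $(\Id-\eta H)^2\preceq\Id-\eta H$. Therefore
\begin{equation}\label{eq:contract}
\|w^{(k)}\|_2\leq r\sqrt{1-\eta\xi}\leq r(1-\eta\xi/2).
\end{equation}
Using $1-t\leq e^{-t}$ and $\eta(1+\lambda r)=1$, we obtain
\[
\Phi_k\leq re^{-\eta\xi/2}\,e^{\lambda r-\lambda r\eta\xi/2}=\Phi_{k-1}\,e^{-\xi/2}\leq\Phi_{k-1}(1-\xi/3),
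\]
where the last step follows from convexity on $[0,1]$ and $e^{-1/2}\leq2/3$. Applying $\E_k$ proves the claim. By iteration,
\[
\E\|w^{(m)}\|_2\leq\E\Phi_m\leq e^{-T/3}\,\Phi_0=e^{-T/3}\sqrt s\,e^{T/4}=\sqrt s\,e^{-T/12},
\]
and Markov's inequality gives the result.
\end{proof}

\begin{lemma}[Off the support]\label{lem:off}
We have $\Prob\bigl(\|v^{(m)}_{S^c}\|_\infty>1/\sqrt2\bigr)\leq4(n-s)\,e^{-T/256}$.
\end{lemma}

\begin{proof}
Fix $i\in S^c$ and $\omega\in\C$ with $\omega^4=1$. By \eqref{eq:rec}, $v^{(k)}_i-v^{(k-1)}_i=b^*z/\gamma$, where
\[
b=B_{k,S}^*B_ke_i,\qquad z=\frac{w^{(k-1)}}{1+\lambda\|w^{(k-1)}\|_2},\qquad\|z\|_2\leq\frac1\lambda=\frac{4\sqrt s}T .
\]
Isotropy, \eqref{eq:mu2} and \eqref{eq:mu3} give respectively $\E_kb=0$, $\|b\|_2\leq\gamma/\sqrt s$ and $\E_k[bb^*]\preceq(\gamma/s)\Id$. Since $z$ is fixed under $\E_k$, the variable $X_k=\frac T{64}\re(\omega\,b^*z/\gamma)$ satisfies
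\[
\E_kX_k=0,\qquad|X_k|\leq\frac1{16},\qquad\E_kX_k^2\leq\frac1{256\,\gamma}.
\]
As $e^t\leq1+t+t^2$ for $|t|\leq1$, we get $\E_ke^{X_k}\leq e^{1/(256\gamma)}$, and so $\E e^{X_1+\dots+X_m}\leq e^{T/256}$. By Markov's inequality,
\[
\Prob\Bigl(\re(\omega v_i^{(m)})>\frac12\Bigr)=\Prob\Bigl(\sum_{k=1}^mX_k>\frac T{128}\Bigr)\leq e^{T/256-T/128}=e^{-T/256}.
\]
If $|v^{(m)}_i|>1/\sqrt2$, this event occurs for one of the four values of $\omega$. A union bound over $i$ and $\omega$ ends the proof.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $u_1\in\C^s$ have entries $x_i/|x_i|$ for $i\in S$, with the value $1$ if $x_i=0$. Complete it to an orthogonal basis $u_1,\dots,u_s$ of $\C^s$ whose vectors all have norm $\sqrt s$. Apply Lemmas~\ref{lem:on} and~\ref{lem:off} to each of these deterministic targets, with the same blocks. Outside an event of probability at most
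\[
s\bigl(4\sqrt s\,e^{-T/12}+4(n-s)e^{-T/256}\bigr)\leq4ns\,e^{-T/256}\leq\varepsilon,
\]
there is, for every $j$, a vector $v$ in the range of $A^*$ such that
\begin{equation}\label{eq:cert}
\|u_j-v_S\|_2\leq\frac14\qquad\text{and}\qquad\|v_{S^c}\|_\infty\leq\frac1{\sqrt2}.
\end{equation}

Suppose that this is the case, and let $h\neq0$ satisfy $Ah=0$. Put $K=\max_j|u_j^*h_S|$. Parseval's identity gives $\|h_S\|_2^2=\frac1s\sum_j|u_j^*h_S|^2\leq K^2$. Choose $j$ attaining the maximum, and $v$ as in \eqref{eq:cert}. Since $v^*h=0$,
\[
K=\bigl|(u_j-v_S)^*h_S-v_{S^c}^*h_{S^c}\bigr|\leq\frac K4+\frac1{\sqrt2}\|h_{S^c}\|_1 .
\]
Thus $\|h_S\|_2\leq K\leq\sqrt{8/9}\,\|h_{S^c}\|_1$. As $h\neq0$, this forces $h_{S^c}\neq0$, and hence $K<\|h_{S^c}\|_1$. Finally, because $\|u_1\|_\infty=1$ and $u_1^*x_S=\|x\|_1$,
\[
\|x+h\|_1\geq|u_1^*(x_S+h_S)|+\|h_{S^c}\|_1\geq\|x\|_1-K+\|h_{S^c}\|_1>\|x\|_1 .
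\]
Every feasible point of \eqref{pb:min} other than $x$ therefore has a strictly larger norm. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Let $N$ be the number of indices $i\in S$ whose cell is never drawn. For such an index $Ae_i=0$, so $x-x_ie_i$ is feasible and has a smaller $\ell_1$-norm than $x$. Hence $\Prob(N>0)\leq\varepsilon$. Put $\nu=\E N=s(1-1/M)^m$. Then
\[
\E N^2=\nu+s(s-1)(1-2/M)^m\leq\nu+\nu^2,
\]
and the Cauchy--Schwarz inequality yields $\Prob(N>0)\geq\nu^2/\E N^2\geq\nu/(1+\nu)$. It follows that $\nu\leq\varepsilon/(1-\varepsilon)\leq2\varepsilon$. Since $1-1/M\geq e^{-1/(M-1)}$, we get $s\,e^{-m/(M-1)}\leq2\varepsilon$, which is the stated bound. \qed

\end{document}
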